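\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Zp{\Z_p}
\def\O{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cX{\mathcal{X}}
\def\q{\mathfrak{q}}
\def\fQ{\mathfrak{Q}}
\def\fD{\mathfrak{D}}
\def\bN{\mathbf{N}}
\def\bmu{\boldsymbol{\mu}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\Cl{\mathrm{Cl}}
\def\Sel{\mathrm{Sel}}
\def\Fitt{\mathrm{Fitt}}
\def\ord{\mathrm{ord}}
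\def\Frob{\mathrm{Fr}}
\def\St{\mathrm{St}}
\def\coker{\mathrm{coker}}
\def\kab{k^{\mathrm{ab}}}
\def\too{\longrightarrow}

\title{Stark units generate all units modulo powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R27, 11R42; Secondary 11R23, 11R29, 11R37}

\begin{document}

\begin{abstract}
Let $k$ be a number field over which the Rubin-Stark conjecture holds. We prove that every unit in an abelian extension of $k$ is a Stark unit times an $M$-th power in a larger abelian extension, provided that $M$ is odd or the first extension is unramified at infinity. As unconditional consequences, unramified class fields of exponent $M$ are generated over $\kab$ by $M$-th roots of elliptic units when $k$ is imaginary quadratic, and the totally real ones of odd exponent by $M$-th roots of Brumer-Stark units when $k$ is totally real.
\end{abstract}

\maketitle

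\tableofcontents

\section{Introduction}

In \cite{MR}, Mazur and Rubin conjectured a refined class number formula, extending one of Darmon \cite{darmon}, that expresses derivatives of Rubin-Stark elements as algebraic regulators. Such derivatives go back to Thaine \cite{thaine} and Kolyvagin \cite{kolyvagin}. Starting from a special unit in a large abelian extension of $k$, they produce classes in $K^\times/(K^\times)^M$ for a smaller field $K$, and these classes need not come from special units of $K$.

In this paper we ask which classes can be reached from special units of higher level. Let $\cC \subset (\kab)^\times$ be the group of Stark units, generated by the contractions of the Rubin-Stark elements attached to archimedean places (Definition \ref{Cdef}). It consists of cyclotomic units if $k = \Q$, and of elliptic units if $k$ is imaginary quadratic. Write $\St(k)$ for the Rubin-Stark conjecture over $k$ at archimedean places; it is a theorem in those two cases.

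\begin{thm}
\label{units}
Suppose $\St(k)$ holds. Let $u$ be a unit in a finite abelian extension $K$ of $k$, and let $M$ be a positive integer. If $M$ is even, suppose that $K/k$ is unramified at infinity. Then
$$
u = \eta z^M \quad\text{with $\eta \in \cC$ and $z \in (\kab)^\times$.}
$$
\end{thm}

The Kummer-Vandiver conjecture says that for $K = \Q(\bmu_p)^+$ and $M = p$, such a factorization with $\eta$ cyclotomic exists inside $K$ itself. For general $K$ and $M$ the class group prevents this, as it does for $K = \Q(\sqrt{257})$ and $M = 3$. Theorem \ref{units} shows that the obstruction always disappears higher up. There is no hypothesis on the rank, on $[K:k]$, on ramification at finite primes, or on Iwasawa $\mu$-invariants.

We prove the same result for every class whose divisor is divisible by $M$ (Theorem \ref{main}). When $k$ is totally real, the totally odd classes are reached instead by the group $\cB$ of Brumer-Stark units. Kummer theory then gives the following unconditional statement.

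\begin{thm}
\label{fields}
Let $M$ be a power of a prime $p$, let $K/k$ be a finite abelian extension, and let $E/K$ be an abelian extension of exponent $M$ that is unramified outside $p$.
\begin{enumerate}
\item
If $k$ is imaginary quadratic, then $E \subset \kab(\cC^{1/M})$.
\item
If $K$ is totally real and $p$ is odd, then $E \subset \kab(\cB^{1/M})$.
\end{enumerate}
\end{thm}

So the special values that generate the class fields of $k$ also supply Kummer generators for the Hilbert class fields of those class fields. The content of the theorem lies in the exponent. With radicals of arbitrary order, the statement would follow from the finiteness of the index of the special units.

The closest earlier results that we know concern Kolyvagin systems. Mazur and Rubin \cite[\S4.5]{kolysys} showed that a primitive Kolyvagin system over a principal local ring cuts out the dual Selmer group, and Kolyvagin \cite{kolyvagin2} and Zhang \cite{zhang} generated Selmer groups of elliptic curves by derived Heegner classes. Burns, Sakamoto and Sano \cite{BSS} extended the theory of Kolyvagin systems to Gorenstein rings and higher rank. These methods impose conditions on the residual representation and at the bad primes. For $\mathbb{G}_m$ the conditions exclude, among others, the trivial and cyclotomic characters. The rigidity theorems of \cite{BBDS} and \cite{SK} describe the module of all Euler systems, whereas we study the group generated by one of them. Theorem \ref{main} also recovers the capitulation theorems of Gras, Kurihara and Bosca in the cases where it applies (Corollary \ref{capit}).

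Our results fall short of the central problems of the subject. We do not prove any new case of Stark's conjecture, so for general $k$ Theorem \ref{units} is conditional, like the main theorems of \cite{MR}. (See \cite{RW} for recent progress over real quadratic fields.) Nor does Theorem \ref{fields} solve Hilbert's twelfth problem for $K$, as \cite{DK2} does by $p$-adic means for totally real fields. It does not cover tame ramification, and it gives no formula for the level of the Stark units.

The method is as follows. Let $M$ be a power of $p$. We construct cyclic extensions $F/k$ of arbitrarily large $p$-power degree, tamely ramified at boundedly many primes, along which the $p$-rank of the class group stays bounded (\S\ref{towers} and \S\ref{small}). This replaces the hypothesis $\mu = 0$. By the class number formula, the Rubin-Stark elements are then divisible, modulo $p$, by only a bounded power of the augmentation ideal of $\Gal(F/k)$ (\S\ref{prim}). The norm element is divisible by an unbounded power. Finally, Hasse's theorem writes the given class as a norm, and first derivatives of Stark units account for the primes that this introduces (\S\ref{mainsect}).

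\subsection*{Notation}

If $E$ is a number field, $G_E$ is its absolute Galois group, $\Cl(E)$ is its ideal class group, and
$$
\Sel_M(E) := \{c \in E^\times : \text{$M \mid \ord_w(c)$ for every prime $w$}\}/(E^\times)^M.
$$
We write $W/M$ for $W/MW$, and we use additive notation for $E^\times/M$. Once a prime $p$ is fixed we put $A(E) := \Cl(E)/p$. A finite module over $\F[x]/(x^n)$, with $\F$ a finite field, is a direct sum of cyclic modules, which we call its {\em blocks}. Three algebraic lemmas are collected in Appendix \ref{alg}.

\section{Stark units}
\label{stark}

Suppose $L/k$ is a finite abelian extension with group $G$. Let $S$ be a finite set of places of $k$ that includes the archimedean and the ramified ones. Let $T$ be a finite set of primes, disjoint from $S$, with at least two residue characteristics. The group $U_L = U_{L,S,T}$ of $S$-units of $L$ congruent to $1$ above $T$ is torsion-free. Put $U_L^* := \Hom_G(U_L,\Z[G])$.

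Let $S' \subsetneq S$ be a set of $r$ archimedean places that split completely in $L$. We fix once and for all an ordering of the archimedean places of $k$, and a place of $\bar k$ above each. Let $\theta_{L,S,T}(s)$ be the Stickelberger function of \cite[\S3]{MR}. The Rubin-Stark element
$$
\epsilon_L = \epsilon_{L,S,T,S'} \in \R \otimes \wedge^r_{\Z[G]} U_L
$$
is characterized by two properties. Its regulator at $S'$ is $\lim_{s \to 0}s^{-r}\theta_{L,S,T}(s)$, and it is supported on the characters whose $L$-function vanishes to order exactly $r$ at $s = 0$. When $r = 0$ it is $\theta_{L,S,T}(0)$.

Rubin's conjecture \cite[Conjecture B$'$]{rubin} asserts that $\Phi(\epsilon_L) \in \Z[G]$ for every $\Phi \in \wedge^r U_L^*$. By $\St(k)$ we mean this assertion for all $L$, $S$, $T$, $S'$ as above. It holds if $k$ is $\Q$ or imaginary quadratic (see \cite[Chapter IV]{tate} and \cite[Proposition 2.5]{rubin}). The case $r = 0$ holds for every $k$, by Deligne and Ribet. Whenever $r \ge 1$ we will assume $\St(k)$. We put
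$$
I_L := \{\Phi(\epsilon_L) : \Phi \in \wedge^r U_L^*\},
$$
an ideal of $\Z[G]$.

\begin{defn}
\label{Cdef}
Let $\cC \subset (\kab)^\times$ be the group generated by the elements
$$
\Phi(\epsilon_{L,S,T,S'}) \in U_L, \qquad \Phi \in \wedge^{r-1}U_L^*,
$$
for all $L$, $S$, $T$, $S'$ with $r \ge 1$ and $|S - S'| \ge 2$.
\end{defn}

The group $\cC$ is Galois stable. It consists of units, because a character in the support of $\epsilon_L$ is nontrivial on the decomposition group of every place in $S - S'$.

\begin{defn}
Suppose $k$ is totally real, $L$ is a CM field, and $\fQ$ is a prime of $L$ lying above a completely split prime of $k$ outside $S \cup T$. By the Brumer-Stark theorem \cite{DK,DKSW}, the ideal $\fQ^{\theta_{L,S,T}(0)}$ has a generator $u_\fQ$ that is congruent to $1$ above $T$ and has all archimedean absolute values $1$. Let $\cB$ be the group generated by all such $u_\fQ$.
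\end{defn}

If $k \subset K \subset L$, restriction of functionals gives a map $\Phi \mapsto \Phi^K$ from $\wedge^i U_L^*$ to $\wedge^i U_K^*$, as in \cite[\S4]{MR}. For $i = 0$ it is the projection of group rings.

\begin{lem}
\label{norms}
\begin{enumerate}
\item
The map $\Phi \mapsto \Phi^K$ is surjective.
\item
The image of $I_L$ in $\Z[\Gal(K/k)]$ is $I_K$. If $r \ge 1$ and $\Phi \in \wedge^{r-1}U_L^*$, then $\bN_{L/K}\Phi(\epsilon_L) = \Phi^K(\epsilon_K)$.
\item
If $\q \notin S \cup T$, then $\epsilon_{L,S\cup\{\q\},T,S'} = (1-\Frob_\q^{-1})\epsilon_{L,S,T,S'}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $U_L^* \cong \Hom(U_L,\Z)$, and $U_L/U_K$ is torsion-free. This gives (i). For the rest see \cite[Proposition 3.6 and \S6]{rubin}.
\end{proof}

\begin{lem}
\label{cramer}
If $r \ge 1$ and $|S-S'| \ge 2$, then $I_L U_L \subset \cC$.
\end{lem}

\begin{proof}
Let $u \in U_L$. Each character in the support of $\epsilon_L$ occurs exactly $r$ times in $\C \otimes U_L$, so $\epsilon_L \wedge u = 0$. Apply $\Phi = \varphi_1\wedge\cdots\wedge\varphi_r$, and let $\Phi_i$ be $\Phi$ with $\varphi_i$ omitted. We obtain
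$$
\Phi(\epsilon_L)\,u = \sum_{i=1}^r \pm\,\varphi_i(u)\,\Phi_i(\epsilon_L) \in \cC. \qedhere
$$
\end{proof}

\section{The derivative at one prime}
\label{deriv}

From now on fix a prime $p$ and $M = p^m > 1$. Let $\Sigma$ be a finite set of places of $k$, including the archimedean ones, such that the ring $\O_\Sigma$ of $\Sigma$-integers is principal. If $n$ is a power of $p$, put
$$
\Omega_n := k(\bmu_n,(\O_\Sigma^\times)^{1/n}).
$$
Suppose $\q \notin \Sigma$ does not divide $p$ and splits completely in $\Omega_n$. The ray class group of $\O_\Sigma$ modulo $\q$ is $\F_\q^\times/\O_\Sigma^\times$, and it surjects onto $\F_\q^\times/n \cong \Z/n$. We get a character
\begin{equation}
\label{psiq}
\psi_\q : G_k \too \Z/n
\end{equation}
that is totally ramified at $\q$, unramified elsewhere, and split at $\Sigma$.

The next proposition is Thaine's construction \cite{thaine}. Its divisor formula is the one predicted by the case $s = 1$ of \cite[Conjecture 5.2]{MR}, but we do not need to assume that conjecture. The use of a $\Zp$-extension to prove the required congruence is due to Rubin \cite[\S4.8]{eulersys}.

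\begin{prop}
\label{thaine}
Let $\eta = \Phi(\epsilon_{L,S,T,S'})$ be as in Definition \ref{Cdef}, where $S$ contains the primes above $p$. Suppose $\q \notin S \cup T \cup \Sigma$ splits completely in $L\Omega_M$. Then there are an element $\kappa \in L^\times \cap \cC\,((\kab)^\times)^M$ and a surjection $\log : \F_\q^\times \to \Z/M$ such that, modulo $M$,
$$
\ord_w(\kappa) \equiv
\begin{cases}
\log(\eta \bmod w) & \text{if $w \mid \q$},\\
0 & \text{if $w \nmid \q$}.
\end{cases}
$$
\end{prop}

\begin{proof}
Let $q := \bN\q$, and let $k(\q)$ be the field of degree $M$ cut out by $\psi_\q$. Let $L_n$ be the layers of the cyclotomic $\Zp$-extension of $L$, and put $L_n' := L_nk(\q)$.

Extend $\Phi$ to the $(S \cup \{\q\})$-units of $L$, and lift it compatibly to all the $L_n'$ by Lemma \ref{norms}(i). By Lemma \ref{norms}(ii,iii) we get norm-compatible sequences of Stark units $\eta_n \in L_n$ and $\eta_n' \in L_n'$, with $\eta_0 = \eta$ and
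\begin{equation}
\label{esrel}
\bN_{L_n'/L_n}\eta_n' = (1-\Frob_\q^{-1})\eta_n.
\end{equation}

The fields $L_n$ and $L_n'$ have the same residue fields above $\q$, so the two sequences reduce to elements $\bar\eta$, $\bar\eta'$ of
$$
Y := \varprojlim\, (\O_{L_n}/\q)^\times \otimes \Zp.
$$
The prime $\q$ is finitely decomposed in $\cup_n L_n$, so $Y$ is a free $\Zp$-module. Also $\Frob_\q$ acts on $Y$ as $q$. Relation \eqref{esrel} gives $M\bar\eta' = (1-q^{-1})\bar\eta$, and we may divide by $M$. Since $\bN_{L_0'/L}\eta_0' = 1$, the residues of $\eta_0'$ lie in $\bmu_M$, and projecting to level $0$ gives
\begin{equation}
\label{cong}
\eta_0' \equiv \eta^{(q-1)/M} \quad\text{modulo every prime above $\q$.}
\end{equation}

Let $\sigma$ generate $\Gal(L_0'/L)$. By Hilbert's Theorem 90 we have $\eta_0' = \beta^{\sigma-1}$, and we put $\kappa := \bN_{L_0'/L}\beta$. With $D := \sum_{i=0}^{M-1}i\sigma^i$ we have $(\eta_0')^D = \beta^M\kappa^{-1}$, so $\kappa \in \cC\,((\kab)^\times)^M$. The divisor of $\beta$ is fixed by $\sigma$, so $M \mid \ord_w(\kappa)$ if $w \nmid \q$.

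Let $\pi \in k(\q)$ be a uniformizer above $\q$, and let $\zeta \in \F_\q$ be the residue of $\pi^{\sigma-1}$. It is a primitive $M$-th root of unity. At the prime above $w \mid \q$ we have $\beta^{\sigma-1} \equiv \zeta^{\ord_w(\kappa)}$. The proposition now follows from \eqref{cong}, with $\log$ defined by $\alpha^{(q-1)/M} = \zeta^{\log\alpha}$.
\end{proof}

\section{Fitting ideals}

Keep the notation of \S\ref{stark}, and fix an isomorphism $\C \cong \C_p$. Let $\Cl_{S,T}(L)$ be the ray class group modulo $T$ of the $S$-integers of $L$. Let $X_{L,S}$ be the group of divisors of degree zero on the places above $S$. We need the following description of $I_L$, due to Burns, Kurihara and Sano.

\begin{prop}
\label{bks}
There are exact sequences of $\Zp[G]$-modules
\begin{gather*}
0 \too U_L \otimes \Zp \too \Pi \overset{f}{\too} \Pi \too \nabla_L \too 0,\\
0 \too \Cl_{S,T}(L)\otimes\Zp \too \nabla_L \too X_{L,S}\otimes\Zp \too 0,
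\end{gather*}
with $\Pi$ free of finite rank, and an element $\lambda \in \C_p[G]^\times$, such that:
\begin{enumerate}
\item
for each subgroup $J \subset G$, the map induced by $f$ on $J$-coinvariants gives the corresponding sequence for $L^J$, and in particular $(\nabla_L)_J \cong \nabla_{L^J}$;
\item
$I_L \otimes \Zp = \lambda\,\Fitt^r_{\Zp[G]}(\nabla_L)$;
\item
for each $J$, the product of the $\xi(\lambda)$ over the characters $\xi$ of $G/J$ is a $p$-adic unit;
\item
if $k$ is totally real, $p$ is odd and $\xi$ is totally odd, then $\xi(\lambda)$ is a $p$-adic unit.
\end{enumerate}
\end{prop}

\begin{proof}
The map $f$ represents the $T$-modified Weil-\'etale complex of \cite[\S2]{BKS}, tensored with $\Zp$, and (i) is the descent property of that complex.

Together, $f$ and the Dirichlet regulator define an automorphism of $\Pi \otimes \C_p$. Let $d \in \C_p[G]^\times$ be its determinant, and let $\lambda$ be the leading term of $\theta_{L,S,T}$ at $0$ divided by $d$. Choose a basis $b_1,\ldots,b_n$ of $\Pi$, adapted to $S'$, in which the coordinates $f_1,\ldots,f_r$ of $f$ vanish. By \cite[Theorem 5.14]{BKS},
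$$
\epsilon_L = \pm\lambda\,(f_{r+1}\wedge\cdots\wedge f_n)(b_1\wedge\cdots\wedge b_n).
$$
Every functional on $U_L \otimes \Zp$ extends to $\Pi$. So the values of $\epsilon_L$ generate $\lambda$ times the ideal of minors of $f$ of size $n-r$, which is (ii).

By (i), the product of the $\xi(d)$ over the characters of $G/J$ is a $p$-adic unit times $h_{S,T}(L^J)R_{S,T}(L^J)$. Hence (iii) is the analytic class number formula for $L^J$, in the form given in \cite[\S1]{gross}. Assertion (iv) is the $p$-part of the strong Stark conjecture for $\xi$, proved in \cite{nickel}; see also \cite{BBDS}.
\end{proof}

\begin{cor}
\label{UX}
If the $p$-part of $G$ is cyclic and $\Cl_{S,T}(L) = 0$, then $U_L/p \cong X_{L,S}/p$ as $\F_p[G]$-modules.
\end{cor}

\begin{proof}
The terms of the first sequence are torsion-free, so it remains exact modulo $p$. The ring $\F_p[G]$ is a product of rings $\F[x]/(x^n)$, so Lemma \ref{smith} applies.
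\end{proof}

\section{Towers}
\label{towers}

We fix the following data until the end of \S\ref{mainsect}.

Let $K/k$ be a finite abelian extension, let $S'$ be the set of archimedean places that split completely in $K$, and put $r := |S'|$. If $p = 2$, assume that $S'$ contains every archimedean place. If $r = 0$, assume that $K$ is a CM field.

Let $\Delta$ be the prime-to-$p$ part of $\Gal(K/k)$, and let $K_0 \subset K$ be the subfield with $\Gal(K_0/k) = \Delta$. A character $\chi$ of $\Delta$ is {\em of type $S'$} if it is nontrivial on the decomposition group of every archimedean place outside $S'$. If $r \ge 1$, let $\cX$ be the set of all characters of type $S'$. If $r = 0$, let $\cX$ consist of a single one.

Let $e_\chi \in \Zp[\Delta]$ be the primitive idempotent attached to $\chi$. Put $W^\chi := e_\chi W$, and let $\F_\chi$ be the field $e_\chi\F_p[\Delta]$.

Choose $\Sigma$ as in \S\ref{deriv}, containing no prime that divides $p$ or ramifies in $K/k$. Choose a rational prime $\ell \equiv 1 \pmod{2pM^2}$ that is unramified in $K/\Q$ and lies below no prime of $\Sigma$. Composing $K$ with subfields of $\Q(\bmu_\ell)^+$, we get cyclic extensions
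$$
K \subset K' \subset K'', \qquad [K':K] = pM, \quad [K'':K'] = M,
$$
totally ramified above $\ell$. Let $S$ consist of the archimedean places, the primes above $p\ell$, and the primes ramified in $K/k$. Fix $T$ as in \S\ref{stark}, disjoint from $S \cup \Sigma$.

Finally, let $\Omega$ be the compositum of $K$ and all the $\Omega_{p^n}$. Then $\Gal(\Omega/k)$ is a compact $p$-adic Lie group, and $\Omega/k$ is unramified above $\ell$.

\begin{defn}
A prime $\q \notin S \cup T \cup \Sigma$ is {\em $N$-admissible} if it splits completely in $K\Omega_{p^N}$ and its Frobenius in $\Gal(K'/K)$ has order at least $M$.

A {\em tower} is a family of cyclic extensions $F_N/k$ of degree $p^N$, defined for all large $N$ and not necessarily nested, such that:
\begin{enumerate}
\item
$F_N/k$ is ramified only at $N$-admissible primes, and is totally ramified at one of them;
\item
if $S_N$ is the union of $S$ and the primes ramified in $F_N/k$, then the number of finite primes of $F_N$ above $S_N \cup T$ is bounded.
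\end{enumerate}
Here and below, {\em bounded} means bounded independently of $N$.
\end{defn}

Given a tower, put $H = H_N := \Gal(F_N/k)$, fix a generator $\gamma$ of $H$, and put $x := \gamma - 1$. Then $\F_\chi[H] = \F_\chi[x]/(x^{p^N})$.

\begin{lem}
\label{exist}
Towers exist.
\end{lem}

\begin{proof}
For each finite $v \in S \cup T$ let $\pi_v$ generate $v\O_\Sigma$. It is multiplicatively independent of $\O_\Sigma^\times$, so its Kummer character $G_\Omega \to \Zp(1)$ is nonzero and has nowhere dense kernel. Since $K' \cap \Omega = K$, there is a $g \in G_\Omega$ that generates $\Gal(K'/K)$ and lies in none of these kernels.

Choose $\q$ whose Frobenius agrees with $g$ on $K'\Omega_{p^N}$ and on the $p^N$-th roots of the $\pi_v$. Let $F_N$ be cut out by the character \eqref{psiq} with $n = p^N$. The Frobenius of $v$ in $F_N$ corresponds to the class of $\pi_v$ in $\F_\q^\times/p^N$. That class generates a subgroup whose index is bounded in terms of $g$.
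\end{proof}

We will compare class groups in a tower by genus theory. If $Q$ is a set of primes of $k$, let $A_Q(E)$ be the quotient of $A(E)$ by the classes of the primes above $Q$.

\begin{lem}
\label{genus}
Let $E \subset E'$ be finite abelian extensions of $k$. Suppose that $E'/E$ is a cyclic $p$-extension with group $J$, unramified above $p$ and infinity, and totally ramified at some prime and at all primes above $Q$. Then the norm $A_Q(E')_J \to A_Q(E)$ is surjective, and its kernel is a Galois subquotient of
$$
\coker\Bigl(\Sel_p(E) \too \bigoplus_{w} \F_w^\times/p\Bigr),
$$
where $w$ runs through the primes ramified in $E'/E$.
\end{lem}

\begin{proof}
Let $E^*/E'$ be the class field with group $A_Q(E')_J$. The group $\cG := \Gal(E^*/E)$ is the direct product of $A_Q(E')_J$ with the inertia group of a totally ramified prime. So $A_Q(E')_J$ embeds in $\cG/p$.

Above $Q$, the decomposition and inertia groups in $\cG$ coincide. Hence the quotient of $\cG/p$ by all inertia groups is $A_Q(E)$, and $A_Q(E')_J$ maps onto it. The inertia groups generate the image of $\bigoplus_w \F_w^\times/p$ under the local reciprocity maps. By global reciprocity, $\Sel_p(E)$ maps to zero in that image.
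\end{proof}

\section{A tower with small class groups}
\label{small}

In this section we modify a tower, one prime at a time, until its class groups have bounded $p$-rank. Each modification leaves the lower layers alone. As in Fukuda's stabilization theorem \cite{fukuda}, a computation in one of those layers controls the whole extension.

\begin{prop}
\label{mu}
There is a tower such that $\dim A(K_0F_N)^\chi$ is bounded for every $\chi \in \cX$.
\end{prop}

Before proving this, we show that the lower layers have enough Kummer classes. Fix a tower. For a power $P = p^a \le p^N$, let $E$ be the subfield of $K_0F_N$ of degree $P$ over $K_0$. In this section $\delta$ denotes a constant that depends on the tower but not on $N$ or $P$, and that may grow from line to line. Lengths are taken over $\F_\chi$.

\begin{lem}
\label{long}
Let $\chi \in \cX$. Suppose that $r \ge 1$, or that $A(E)^\chi$ has a block of length at least $P-\delta$. Then, after enlarging $\delta$, the module $\Sel_p(E)^\chi$ has a block of length at least $P - \delta$.
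\end{lem}

\begin{proof}
Put $R := \F_\chi[x]/(x^P)$. Choose a finite set $Q$ of primes outside $S_N \cup T$, completely split in $E$, such that $\Cl_{S_N \cup Q,T}(E) = 0$. Let $U := U_{E,S_N\cup Q,T}$.

The module $X_{E,S_N \cup Q}$ surjects onto the free module on the places above $S' \cup Q$. By Corollary \ref{UX}, $(U/p)^\chi$ therefore contains a free $R$-module $W$ of rank $|Q|+r$. The valuations above $Q$ give a map $W \to R^{|Q|}$ whose cokernel surjects onto $A_{S_N}(E)^\chi$. The latter is the quotient of $A(E)^\chi$ by a submodule of length at most $\delta$. By Lemma \ref{smith} and our hypothesis, the kernel of $W \to R^{|Q|}$ has a block of length at least $P - \delta$.

Multiplying this block by $x^\delta$ kills its valuations above $S_N$ modulo $p$. The kernel of $U/p \to E^\times/p$ has dimension at most the number of primes above $T$. The lemma follows.
\end{proof}

\begin{lem}
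\label{choose}
Suppose that $\Sel_p(E)^\chi$ has a block of length at least $P-\delta$ for every $\chi\in\cX$. Let $\cX_1$ be the set of $\chi \in \cX$ for which $A(E)^\chi$ also has one. After enlarging $\delta$, there is an $N$-admissible prime $\q \notin S_N$, completely split in $E$, such that:
\begin{enumerate}
\item
for $\chi \in \cX_1$, the primes above $\q$ generate a submodule of $A(E)^\chi$ of length at least $P-\delta$;
\item
for $\chi \in \cX$, the image of $\Sel_p(E)^\chi$ in $\bigoplus_{w \mid \q}\F_w^\times/p$ has length at least $P-\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the image of the natural homomorphism
$$
G_{\Omega E} \too A(E) \times \Hom(\Sel_p(E),\bmu_p) \times \Gal(K'/K).
$$
It surjects onto the third factor, by ramification above $\ell$. Its projections to the first two factors have cokernels of dimension at most $\delta$. Indeed, those cokernels are quotients of $\Gal(\Omega E/E)$ and $\Gal(\Omega E/E(\bmu_p))$, and the closed subgroups of $\Gal(\Omega/k)$ have a uniformly bounded number of generators.

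So, for $\delta$ large, each of the following conditions on $g \in Z$ fails only on a proper subgroup:
\begin{itemize}
\item
$x^{P-\delta}e_\chi g \ne 0$ in $A(E)$, for a given $\chi \in \cX_1$;
\item
$g$ is nonzero on $x^{P-\delta}\Sel_p(E)^\chi$, for a given $\chi \in \cX$;
\item
$g$ has order at least $M$ in $\Gal(K'/K)$.
\end{itemize}
(If $P < \delta$, the conclusions (i) and (ii) are vacuous and we impose only the last condition.) The last condition fails on a subgroup of index $p^2$.

The group $\Gal(K_0(\bmu_p)/k)$ has order prime to $p$ and acts on $Z$, so $Z$ is the direct sum of its isotypic components. Let $\omega$ be the Teichm\"uller character. The three conditions involve only the components of type $\chi$, $\omega\chi^{-1}$ and $1$, respectively. Each component is thus subject to at most one condition of each kind. By Lemma \ref{union}, some $g \in Z$ satisfies all of them. By the Chebotarev theorem we may take $\q$ with Frobenius $g$.
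\end{proof}

\begin{proof}[Proof of Proposition \ref{mu}]
Write $A_N := A(K_0F_N)$. In any tower, Lemma \ref{genus} for $K_0F_N/K_0$ shows that $A_N/xA_N$ has bounded dimension. So the total number of blocks of $A_N$ is at most some constant $n_0$.

Say that a tower has {\em type $n$} if there is a constant $e$ such that each $A_N^\chi$, $\chi\in\cX$, has at most $n$ blocks longer than $e$. The tower of Lemma \ref{exist} has some type, and a tower of type $0$ proves the proposition. So suppose we have a tower of type $n \ge 1$. We will construct one of type $n-1$.

Fix a power $C > 2n_0$ of $p$, and a large power $P_0 > e$ of $p$. For each large $N$, one of the $n_0+1$ numbers $P = P_0C^j$, $1 \le j \le n_0+1$, has the property that no block of $A_N$ has length strictly between $P/C$ and $P$. Fix such a $P$, which is bounded, and let $E$ be the corresponding layer. Let $n_\chi \le n$ be the number of blocks of $A_N^\chi$ of length at least $P$. If $n_\chi = 0$ for all $\chi \in \cX$, we leave $F_N$ unchanged.

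Otherwise, note that by Lemma \ref{genus} the module $A(E)^\chi$ is a quotient of $A_N^\chi/x^P$ by a submodule of length at most $\delta$. So
\begin{equation}
\label{AE}
\mathrm{length}\, A(E)^\chi \le n_\chi P + n_0P/C,
\end{equation}
and $A(E)^\chi$ has a block of length at least $P-\delta$ if $n_\chi > 0$. For every $\chi \in \cX$ we have $r \ge 1$ or $n_\chi > 0$, because $\cX$ has one element when $r = 0$. Lemmas \ref{long} and \ref{choose} now provide a prime $\q$.

Let $\psi : G_k \to \Z/p^N$ cut out $F_N$, and let $F_N'$ be cut out by
$$
\psi' := \psi + P\psi_\q.
$$
If $P_0$ is large, then for each finite $v \in S_N \cup T$ the image under $\psi$ of the decomposition group of $v$ has index less than $P$. That image is therefore the same for $\psi'$. The new ramified prime $\q$ has $P$ primes above it in $F'_N$, and a prime totally ramified in $F_N$ stays totally ramified. So the $F_N'$ form a tower.

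The field $E' := K_0F_N'$ contains $E$, and $E'/E$ is totally ramified above $\q$. Apply Lemma \ref{genus} with $Q = \{\q\}$. By Lemma \ref{choose}(ii), the $\chi$-part of the cokernel there has length at most $\delta$. With \eqref{AE} and Lemma \ref{choose}(i) we get
$$
\mathrm{length}\bigl(A_{\{\q\}}(E')^\chi/x^P\bigr) \le \max(n_\chi-1,0)\,P + n_0P/C + \delta.
$$
Since $\delta$ does not depend on $P$, we may assume that $P_0 > 2\delta$. The right side is then less than $nP$, so $A_{\{\q\}}(E')^\chi$ has at most $n-1$ blocks of length at least $P$.

The primes of $E'$ above $\q$ are fixed by $\Gal(E'/E)$, so their classes in $A(E')$ are killed by $x^P$. Hence $A(E')^\chi$ has at most $n-1$ blocks of length at least $2P$, and the new tower has type $n-1$.
\end{proof}

\section{Rubin-Stark elements in the tower}
\label{prim}

Fix a tower as in Proposition \ref{mu}. Put
$$
L := K''F_N, \qquad G := \Gal(L/k) = \Gal(K''/k) \times H,
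$$
and form $U_L$, $\epsilon_L$, $I_L$, $\nabla_L$ using $S_N$, $T$, $S'$. For $a$ in $\Zp[G]$ or $(\Z/M)[G]$, let $\ord_\chi(a)$ be the $x$-adic order of its image in $\F_\chi[x]/(x^{p^N})$. For an ideal we take the minimum over its elements. We use the same notation in the group ring of $\Delta \times H$.

\begin{prop}
\label{primitive}
For $\chi \in \cX$, both $\dim A(L)^\chi$ and $\ord_\chi(I_L)$ are bounded.
\end{prop}

\begin{proof}
Let $L_0 := K_0F_N$. Let $\nabla_L'$ be the kernel of the map from $\nabla_L$ onto the free module on the places above $S'$, and define $\nabla'_{L_0}$ similarly. Then $\Fitt^r(\nabla_{L_0}) = \Fitt^0(\nabla'_{L_0})$.

Since $\chi$ is of type $S'$, the other archimedean places do not contribute to $(\nabla'_{L_0})^\chi$. So $\dim(\nabla_{L_0}'/p)^\chi$ is at most $\dim A(L_0)^\chi$ plus the number of finite primes of $L_0$ above $S_N \cup T$. It is therefore bounded, say by $b$.

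The group $\Gal(L/L_0)$ is a $p$-group of fixed order. By Proposition \ref{bks}(i) and Nakayama's Lemma, $\dim (\nabla'_L/p)^\chi$ is bounded. The group $\Cl_{S_N,T}(L)/p$ embeds in $\nabla'_L/p$, and there are boundedly many finite primes above $S_N$. This bounds $\dim A(L)^\chi$.

By Lemma \ref{norms}(ii) it remains to bound $\ord_\chi(I_{L_0})$. Let $\phi$ be a faithful character of $H$. The image of $\Zp[\Delta \times H]$ under $\chi\phi$ is a discrete valuation ring with uniformizer $\phi(x)$. Let $v_\chi$ be the resulting normalized valuation on ideals of $\Zp[\Delta\times H]$. It does not depend on $\phi$, and it agrees with $\ord_\chi$ whenever one of the two is less than $(p-1)p^{N-1}$. In particular
$$
v_\chi(\Fitt^r(\nabla_{L_0})) \le b
$$
for large $N$.

We claim that the product of the $\chi\phi(\lambda)$, over $\chi \in \cX$ and all faithful $\phi$, is a $p$-adic unit. If $r = 0$ this is Proposition \ref{bks}(iv). If $r \ge 1$, these $\chi\phi$ are exactly the characters that are nontrivial on each member of a finite list of subgroups: the subgroup of order $p$ in $H$, and the decomposition groups of the archimedean places outside $S'$. The claim then follows from Proposition \ref{bks}(iii) by inclusion and exclusion.

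By Proposition \ref{bks}(ii) we conclude that
$$
\sum_{\chi\in\cX}v_\chi(I_{L_0}) = \sum_{\chi\in\cX}v_\chi(\Fitt^r(\nabla_{L_0})) \le |\Delta|\,b.
$$
Every term on the left is nonnegative, because $I_{L_0}$ is an integral ideal. So each term is bounded.
\end{proof}

\section{The main theorem}
\label{mainsect}

Keep the notation of \S\ref{towers} and \S\ref{prim}, and fix $\chi \in \cX$. Put $\cD := \cC$ if $r \ge 1$, and $\cD := \cB$ if $r = 0$.

\begin{thm}
\label{main}
If $r \ge 1$, assume $\St(k)$. Then every class in $\Sel_M(K)^\chi$ is represented in $(\kab)^\times/M$ by an element of $\cD$.
\end{thm}

Let $\cD_L \subset L^\times/M$ be the $G$-submodule of classes that are represented in $(\kab)^\times/M$ by an element of $\cD$. Let $\Cl^\circ \subset \Cl(L)$ be the image of $G_{L\Omega_M}$ under class field theory. We will show that, up to a bounded power of $x$, the module $\cD_L$ contains the $\chi$-part of every class supported on suitable primes. We then write the given class as the norm of such a class.

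In this section $b$ denotes a bounded integer that may grow from line to line. We will use repeatedly that a $(\Z/M)[H]$-module of bounded order is killed by $x^b$.

\begin{prop}
\label{good}
There is a set of primes of $L$, which we call good, such that:
\begin{enumerate}
\item
the classes of the good primes generate a subgroup containing $\Cl^\circ$;
\item
if the divisor modulo $M$ of $y \in L^\times/M$ is supported on $S_N$ and on conjugates of good primes, then $x^be_\chi y \in \cD_L$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $r = 0$. Call a prime good if it lies above a prime outside $S_N \cup T$ that splits completely in $L$. Every ideal class contains a good prime, which gives (i).

Given $y$, the divisor modulo $M$ of $x^by$ is supported on good primes. So $x^by$ has a representative $y' \in L^\times$ whose actual divisor is supported on good primes. Complex conjugation acts by $-1$ on $\theta := \theta_{L,S_N,T}(0)$. Therefore $(y')^\theta$ differs from an element of $\cB$ by a unit with all absolute values $1$. That unit is a root of unity, hence an $M$-th power in $\kab$. Thus $\theta x^b y \in \cD_L$. By Proposition \ref{primitive} and Lemma \ref{divide}, $\theta$ divides $x^be_\chi$ in $(\Z/M)[G]$, and (ii) follows.

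Now suppose that $r \ge 1$. By Proposition \ref{primitive} there are $\varphi_1,\ldots,\varphi_r \in U_L^*$ such that, with
$$
\eta := (\varphi_1\wedge\cdots\wedge\varphi_{r-1})(\epsilon_L),
$$
the order $\ord_\chi(\varphi_r(\eta))$ is bounded.

We first prove (ii) when the divisor of $y$ modulo $M$ is supported on $S_N$. The obstruction to representing $e_\chi y$ by an $S_N$-unit lies in the $\chi$-part of the $M$-torsion of the $S_N$-class group. That group has bounded order, by Proposition \ref{primitive}. The $S_N$-units modulo $U_L$ and $M$-th powers also have bounded order. So $x^be_\chi y$ comes from $U_L$. Since $\varphi_r(\eta) \in I_L$, Lemmas \ref{cramer} and \ref{divide} show that $x^be_\chi y \in \cD_L$ for a larger $b$.

Next we define the good primes. Fix an isomorphism $\bmu_M \cong \Z/M$. Kummer theory attaches to each $g \in G_{L\Omega_M}$ a functional
$$
\varphi_g \in \Hom(U_L,\Z/M) = \Hom_G(U_L,(\Z/M)[G]).
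$$
The $\varphi_g$ are exactly the functionals that vanish on the kernel of $U_L/M \to (L\Omega_M)^\times/M$. This kernel has bounded order, since $\Omega_M$ is fixed and there are boundedly many primes above $T$. So $x^b\varphi_r$ is one of the $\varphi_g$. Hence, for a suitable $b$,
$$
\{g \in G_{L\Omega_M} : \ord_\chi(\varphi_g(\eta)) > b\}
$$
is a proper subgroup.

Call $\fQ$ good if it lies above a prime $\q \notin S_N \cup T \cup \Sigma$ that splits completely in $L\Omega_M$, and has a Frobenius $g$ outside this subgroup. The complement of a proper subgroup generates the group, so (i) follows from the Chebotarev theorem.

For such a $\fQ$, Proposition \ref{thaine} gives a class in $\cD_L$ whose divisor modulo $M$ is a unit multiple of $\varphi_g(\eta)\fQ$. By Lemma \ref{divide}, $x^be_\chi\fQ$ is the divisor of a class in $\cD_L$, with $b$ independent of $\fQ$. So for $y$ as in (ii), the class $x^be_\chi y$ differs from an element of $\cD_L$ by a class supported on $S_N$. That case was treated above.
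\end{proof}

\begin{prop}
\label{hasse}
Let $c \in \Sel_M(K)$. Then $c = \bN_H y$ in $L^\times/M$, where $\bN_H := \sum_{h \in H}h$ and $y$ satisfies the hypothesis of Proposition \ref{good}(ii).
\end{prop}

\begin{proof}
Put $L' := K'F_N$, so that $\Gal(L'/K') = H$. Let $H_w \subset H$ be the decomposition group of a place $w$ of $K'$.

We first check that the norm residue symbol $(c,L'/K')_w$ lies in $MH_w$ when $w$ ramifies in $L'$. Let $v$ be the prime of $K$ below $w$. Up to an $M$-th power, $c$ is a unit of $K_v$. The symbol of that unit is $[K'_w:K_v]$ times its symbol for $KF_N/K$, and the latter lies in the inertia group, which is contained in $H_w$. By admissibility $[K'_w:K_v]$ is divisible by $M$.

Let $\Sigma'$ be a finite set of places of $K'$ consisting of the archimedean places, the primes ramified in $L'$, and some primes that split completely in $L'$ and are unramified in $K'\Omega_M$. We can choose it so that the $\Sigma'$-class groups of both $L'$ and $K'$ vanish, since the norm $\Cl(L') \to \Cl(K')$ is surjective. We may then represent $c$ by a $\Sigma'$-unit.

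Let $U'$ be the group of $\Sigma'$-units of $L'$. Since $H$ is cyclic, the exact sequence relating $U'$ to the $\Sigma'$-id\`eles and the id\`ele class group gives an exact sequence
$$
0 \too \hat H^0(H,U') \too \bigoplus_{w \in \Sigma'}H_w \too H \too 0,
$$
in which the first map is given by the norm residue symbols. The sequence splits, because $H_w = H$ at a totally ramified prime. So the class of $c$ is divisible by $M$ in $\hat H^0(H,U')$, and $c = \bN_Hy_0$ modulo $M$-th powers for some $y_0 \in U'$.

The divisors modulo $M$ above the split primes of $\Sigma'$ form a free $(\Z/M)[H]$-module, and that part of the divisor of $y_0$ is killed by $\bN_H$. So it is congruent to $x\fD$ for a divisor $\fD$ of $L'$ supported above those primes.

We claim that the class of $\fD$ in $\Cl(L)$ lies in $\Cl^\circ + M\Cl(L)$. The quotient $\Cl(L)/\Cl^\circ$ is the Galois group of an abelian extension of $L$ inside $L\Omega_M$. By ramification above $\ell$, the fields $L$ and $L'\Omega_M$ are linearly disjoint over $L'$. So that extension is $LY$, where $Y \subset L'\Omega_M$ is abelian over $L'$ with the same group. The Artin symbol of $\fD$ for $LY/L$ is $[L:L'] = M$ times its symbol for $Y/L'$. This proves the claim.

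By Proposition \ref{good}(i), there is a $z \in L^\times$ such that $\fD - \mathrm{div}(z)$ is supported on good primes modulo $M$. Take $y := y_0 - xz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c \in \Sel_M(K)^\chi$. By Proposition \ref{hasse} we have $c = \bN_He_\chi y$, and by Proposition \ref{good} we have $x^be_\chi y \in \cD_L$. Now
$$
\bN_H = \sum_{i=1}^{p^N}\binom{p^N}{i}x^{i-1},
$$
and the binomial coefficient is divisible by $M$ for $i \le p^{N-m}$. So $\bN_H$ is divisible by $x^{p^{N-m}}$ in $(\Z/M)[H]$. Taking $N$ so large that $p^{N-m} \ge b$, we conclude that $c \in \cD_L$.
\end{proof}

\section{Units and class fields}

Theorem \ref{main} applies to every character, after shrinking $K$. Indeed, let $K/k$ be any finite abelian extension, unramified at infinity if $p = 2$, and let $\chi$ be any character of $\Delta$. Since $|\Delta|$ is prime to $p$, every class in $\Sel_M(K)^\chi$ comes from the fixed field of $\ker\chi$. For that field $\chi$ is of type $S'$. The case $r = 0$ occurs exactly when $k$ is totally real and $\chi$ is totally odd, and then the fixed field is CM.

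\begin{proof}[Proof of Theorem \ref{units}]
An element of $(\kab)^\times/\cC$ that is divisible by two coprime integers is divisible by their product. So we may assume that $M$ is a power of $p$. In $\Sel_M(K)$, write $u$ as the sum of its components $e_\chi u$.

If $k$ is totally real and $\chi$ is totally odd, then by Dirichlet's theorem $e_\chi u$ is represented by a root of unity, which is an $M$-th power in $\kab$. For every other $\chi$, Theorem \ref{main} applies with $\cD = \cC$.
\end{proof}

\begin{thm}
\label{general}
Suppose that $\St(k)$ holds and $M$ is a power of $p$. Suppose either that $k$ is totally imaginary, or that $k$ is not totally real and $p$ is odd. Then $\kab(\cC^{1/M})$ is the maximal abelian extension of $\kab$ of exponent $M$ unramified outside $p$.
\end{thm}

\begin{proof}
One inclusion holds because $\cC$ consists of units.

Conversely, suppose that $\kab(c^{1/M})/\kab$ is unramified outside $p$. In some finite abelian extension $K$ of $k$, the valuations of $c$ away from $p$ are divisible by $M$. After adjoining enough $p$-power roots of unity to $K$, the same holds above $p$. So $c \in \Sel_M(K)$. We have $r \ge 1$ for every character, and Theorem \ref{main} shows that $c \in \cC\,((\kab)^\times)^M$.
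\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
Part (i) is a special case of Theorem \ref{general}.

For (ii), the field $E$ is totally real. So complex conjugation acts by $-1$ on the Kummer radical of $E(\bmu_M)/K(\bmu_M)$. As in the previous proof, this radical lies in $\Sel_M(K(\bmu_{p^n}))$ for large $n$, and only totally odd characters occur in it. Now apply Theorem \ref{main} with $r = 0$.
\end{proof}

\begin{cor}
\label{capit}
Suppose $\St(k)$ holds and $K/k$ is finite, abelian, and unramified at infinity. Then every ideal of $K$ becomes principal in $\kab$.
\end{cor}

\begin{proof}
We may assume that the class of the ideal $\mathfrak a$ has order $M$, a prime power. Write $\mathfrak a^M = (c)$. Theorem \ref{main} gives $c = \eta z^M$ with $\eta$ a unit, and then $z$ generates $\mathfrak a$.
\end{proof}

\begin{rem}
Corollary \ref{capit} is known without Stark's conjecture, by work of Gras \cite{gras}, Kurihara \cite{kurihara} and Bosca \cite{bosca}. Their theorems say that each class in $\Sel_M(K)$ is eventually represented by a unit. Theorem \ref{main} says that this unit can be taken to be a Stark unit.
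\end{rem}

\appendix
\section{Three algebraic lemmas}
\label{alg}

\begin{lem}
\label{smith}
Let $R = \F[x]/(x^P)$ with $\F$ a field, and let $f : R^{n+r} \to R^n$ be linear. Then $\ker(f) \cong R^r \oplus \coker(f)$.
\end{lem}

\begin{proof}
Put $f$ in Smith normal form, and use that the annihilator of $x^i$ in $R$ is isomorphic to $R/(x^i)$.
\end{proof}

\begin{lem}
\label{union}
A finite group is not the union of two proper subgroups and a subgroup of index at least $4$.
\end{lem}

\begin{proof}
Subgroups of densities $h_1, h_2 \le 1/2$ intersect in a subgroup of density at least $h_1h_2$. Their union therefore has density at most $1-(1-h_1)(1-h_2) \le 3/4$. The third subgroup has density at most $1/4$, and it meets that union in the identity.
\end{proof}

\begin{lem}
\label{divide}
In the notation of \S\ref{prim}, there is an integer $\nu$, independent of $N$, with the following property. If $a \in (\Z/M)[G]$ and $\ord_\chi(a) = b < p^N$, then $a$ divides $x^{b\nu}e_\chi$.
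\end{lem}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of the finite local ring $e_\chi(\Z/M)[\Gal(K''/k)]$, and choose $\nu$ with $\mathfrak m^\nu = 0$. In the local ring $e_\chi(\Z/M)[G]$ we can write $e_\chi a = ux^b - t$, where $u$ is a unit and $t$ lies in the ideal generated by $\mathfrak m$. Then $e_\chi a$ divides $(ux^b)^\nu - t^\nu = u^\nu x^{b\nu}$.
\end{proof}

\end{document}
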